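\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\Teich}{\mathcal T(S)}
\newcommand{\dTh}{d_{\mathrm{Th}}}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Noisy geodesics and polyhedral limit cones from convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nolte found two degenerate phenomena among hyperbolic surfaces with a short pants decomposition: geodesics for Thurston's metric that tolerate Lipschitz noise, and open sets of representations into $\mathrm{PSL}_2(\bbR)^n$ with polyhedral limit cones.
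We give one short proof of both theorems.
A map that collapses the middle of each collar gives a coarse upper bound on the lengths of all closed curves.
Convexity of length turns this bound into a two-sided estimate that is valid at every small scale.
\end{abstract}

\maketitle
\stepcounter{section}

This paper concerns two ways of comparing marked hyperbolic structures on a closed oriented surface $S$ of genus $g\geq2$.

The first is Thurston's asymmetric metric \cite{Thurston} on the Teichm\"uller space $\Teich$,
$$\dTh(X,Y)=\log\sup_\gamma\frac{\ell_Y(\gamma)}{\ell_X(\gamma)},$$
where $\gamma$ ranges over essential closed curves and $\ell_X$ is geodesic length on $X$.

The second is Benoist's limit cone \cite{Benoist}.
A tuple $\rho=(X_1,\dots,X_n)\in\Teich^n$, which we regard as a representation into $\mathrm{PSL}_2(\bbR)^n$, assigns to each curve a vector $\lambda(\gamma)=(\ell_{X_1}(\gamma),\dots,\ell_{X_n}(\gamma))$.
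The \textit{limit cone} $\mathcal L_\rho$ is the smallest closed set containing the rays through all these vectors.

Nolte \cite{Nolte} proved a theorem about each of these objects for surfaces with a short pants decomposition, by two different methods.
We deduce both theorems from one estimate: on such surfaces, every length function is almost affine in the lengths of the pants curves.

Throughout, put $m=3g-3$ and fix any pants decomposition $\mathscr P=\{\gamma_1,\dots,\gamma_m\}$.
We write $X=(a,t)$ in Fenchel-Nielsen coordinates, where $a_i=\ell_X(\gamma_i)$ and the twist $t_i$ is counted in full turns.
The \textit{log-Fenchel-Nielsen coordinates} of $X$ are the numbers $\log a_i$ and $t_i$.

\subsection{Thurston Geodesics}
We state the first theorem in the stronger of the two forms given in \cite{Nolte}.
It applies in particular when the coordinates of $F$ are $1$-Lipschitz.

\begin{theo}[Noisy Geodesics, Nolte]\label{thm-geos}
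For all $D\geq1$ and $T>0$ there is $c\in\bbR$ such that the following holds.
Consider a path
$$X_u=X_0+(u,F(u),G(u))\qquad(0\leq u\leq T)$$
in log-Fenchel-Nielsen coordinates, starting at a point $X_0$ with all $\log a_i<c$.
Suppose that the coordinates of $F:[0,T]\to\bbR^{m-1}$ have all their difference quotients in $[-D,1]$, and that $G:[0,T]\to\bbR^m$ is $D$-Lipschitz.
Then $\dTh(X_u,X_{u'})=u'-u$ whenever $u\leq u'$.
\end{theo}

Nolte's isometric embeddings of $\mathrm L^\infty$ cubes into $(\Teich,\dTh)$ are among the consequences.
Earlier product descriptions of the thin part, due to Minsky \cite{Minsky} for the Teichm\"uller metric and to Choi-Rafi \cite{ChoiRafi} for the symmetrized Thurston metric, hold up to an additive error.

\subsection{Limit Cones}
Let $\mathcal C_\rho$ be the convex cone spanned by $\lambda(\gamma_1),\dots,\lambda(\gamma_m)$.
It can be read off from the length coordinates of $\rho$.
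Put $\mathbf 1=(1,\dots,1)$.

\begin{theo}[Polyhedral Limit Cones, Nolte]\label{thm-cones}
Suppose $v_1,\dots,v_m\in(0,\infty)^n$ span a convex cone with $\mathbf 1$ in its interior.
For $q>0$, let $\rho_q\in\Teich^n$ have zero twists and $\lambda(\gamma_i)=qv_i$.
If $q$ is small enough, then $\mathcal L_\rho=\mathcal C_\rho$ for every $\rho$ in a neighborhood of $\rho_q$.

In particular, for $3\leq n\leq k\leq3g-3$ there is a nonempty open subset of $\Teich^n$ on which the limit cone is the cone over a polyhedron with exactly $k$ vertices.
\end{theo}

Thus every cone spanned by such vectors $v_i$ is a limit cone.
Thm.~\ref{thm-explicit} describes suitable open sets by inequalities in Fenchel-Nielsen coordinates.
Unlike \cite{Nolte}, we need no combinatorial hypothesis on $\mathscr P$.

Finite-sided limit cones were found independently by Danciger-Gu\'eritaud-Kassel \cite{DGK}.
They show that supporting hyperplanes of a special kind, called azimuthal, can be tested on simple curves.
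For $n=3$ they obtain polygons with at least $4g-1$ sides, which lie outside the scope of Thm.~\ref{thm-cones}.

\subsection{Almost affine lengths}
For $X=(a,t)$ and $Y=(b,s)$, set
$$\Delta(X,Y)=\max_i\,\max\big\{\,|\log(b_i/a_i)|,\ b_i|s_i-t_i|\,\big\}.$$
The estimate behind both theorems is:

\begin{theo}[Almost Affine Lengths]\label{thm-affine}
For all $K,\delta>0$ there is $\varepsilon\in(0,1)$ with the following property.
Let $X=(a,t)$ have all $a_i<\varepsilon$, and let $\gamma$ be any essential closed curve.
Then there are numbers $r_1,\dots,r_m,N\geq0$ such that every $Y=(b,s)$ with $\Delta(X,Y)\leq K$ satisfies
\begin{equation}\label{eq-affine}
\Big|\,\ell_Y(\gamma)-\sum_i r_ib_i-N\,\Big|\leq\delta\,\Delta(X,Y)\,N.
\end{equation}
In particular, $\ell_X(\gamma)=\sum_i r_ia_i+N$.
\end{theo}

\subsection{Remarks on Proofs}
Thm.~\ref{thm-geos} needs an error that vanishes linearly as $Y\to X$.
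In \cite{Nolte} this comes from derivative estimates on hexagons and collars, together with the Lang-Schroeder extension theorem.
Thm.~\ref{thm-cones} needs upper and lower bounds with the same coefficients $r_i$.
In \cite{Nolte} these come from a combinatorial coding of all closed geodesics.

Our main observation is that convexity supplies both.
A convex function that vanishes at the center of a unit ball, and is at most $\eta$ on that ball, is bounded there in absolute value by $\eta\|z\|$.
So it suffices to prove a coarse upper bound on length, and for an upper bound one test curve is enough.
We get that curve by pushing the geodesic of $X$ forward under a map that collapses the middle of each collar onto its core.

Several ingredients come from earlier work.
From \cite{Nolte} we take the examples, the division of a surface into collars and shorts, and the idea of computing cones by splitting length into a rotating part and a remainder that absorbs the errors.
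Convexity of length in shear coordinates is a theorem of Bestvina-Bromberg-Fujiwara-Souto \cite{BBFS}; see also \cite{MazzoliViaggi,Theret}.
We include a short proof of the case we need.
It combines the positivity of holonomy matrices (e.g.\ \cite{Fock}) with Kingman's argument \cite{Kingman}, and Gupta \cite{Gupta} treats Hitchin representations along similar lines.
A reflection argument, for which we know no reference, then transfers convexity to the usual Fenchel-Nielsen coordinates.

Beyond textbook hyperbolic geometry, everything we use is proved below.

\subsection{Outline}
After setting notation in \S\ref{s-basics}, we prove Thm.~\ref{thm-affine} in Part I (\S\ref{s-collapse}--\ref{s-convex}).
Part II deduces Thm.~\ref{thm-geos} (\S\ref{s-geos}) and Thm.~\ref{thm-cones} (\S\ref{s-cones}).
Its last section (\S\ref{s-nonrot}) is not needed for these theorems, and recovers Nolte's estimate on non-rotating length.

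\section{Conventions and Fundamentals}\label{s-basics}

\subsection{Fenchel-Nielsen Coordinates}
The \textit{seams} of a hyperbolic pair of pants are the three simple common perpendiculars between distinct boundary components.
They cut it into two congruent right-angled hexagons.
As usual, twists are measured against a fixed multicurve $\mathscr H$: when $t=0$ the seams join up to form $\mathscr H$, and adding $1$ to $t_i$ is a Dehn twist.
Let $\tau_i=a_it_i$ be the twist measured as a distance.

Reflecting every pair of pants in its seams gives an orientation-reversing isometry from $(a,t)$ to $(a,-t)$, in a homotopy class independent of $(a,t)$.
Writing $\bar\gamma$ for the image of $\gamma$, we have
\begin{equation}\label{eq-mirror}
\ell_{(a,-t)}(\bar\gamma)=\ell_{(a,t)}(\gamma).
\end{equation}

\subsection{Collars and Shorts}
For $0<a<1$, define $w(a)>0$ by $a\cosh w(a)=1$.
Then $|\log a|\leq w(a)\leq|\log a|+\log2$.
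The \textit{collar} $A_i$ is the $w(a_i)$-neighborhood of $\gamma_i$.
Its metric is
$$dx^2+a_i^2\cosh^2(x)\,d\theta^2\qquad(|x|\leq w(a_i),\ \theta\in\bbR/\bbZ),$$
so its boundary circles have length $1$.
By the collar lemma \cite[Prop.~3.1.8, Thm.~4.1.1]{Buser}, the collars are embedded and disjoint, and they remain so if widened until their boundary circles have length $2$.
The seams meet $A_i$ in the segments $\theta\in\{0,\frac12\}$ on one side of $\gamma_i$, and $\theta\in\{t_i,t_i+\frac12\}$ on the other.

Following \cite{Nolte}, we call the part of a pair of pants outside the collars its \textit{shorts}.
Statements like the next one are well known \cite{Bishop,BMMS,Nolte}.
We need no rate of convergence in it.

\begin{lemma}[Shorts]\label{lem-shorts}
Let $\mu>1$.
If two pairs of pants have short enough boundaries, then there is a $\mu$-bilipschitz homeomorphism between their shorts that matches corresponding seams and preserves arc length on the boundary.
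\end{lemma}

\begin{proof}
Let the boundary lengths $a,b,c$ tend to $0$.
The seam between the first two components has length $d$, where
$$\cosh d=\frac{\cosh(c/2)+\cosh(a/2)\cosh(b/2)}{\sinh(a/2)\sinh(b/2)}\sim\frac8{ab}.$$
Since $e^{w(a)}\sim2/a$, we get $d-w(a)-w(b)\to\log4$.
So half of the shorts is a right-angled hexagon $H$ with three geodesic sides whose lengths tend to $\log4$, and three sides of length $\frac12$ whose constant curvatures $\tanh w$ tend to $1$.
Suitably placed in the disk model, its sides therefore converge in $C^1$ to those of an ideal triangle $H_0$ truncated along horocyclic arcs of length $\frac12$.

Write the map $\partial H_0\to\partial H$ that has constant speed on each side as $z\mapsto z+\psi(z)$.
Arcs and chords of $\partial H_0$ are comparable, so both the supremum and the Euclidean Lipschitz constant $L$ of $\psi$ tend to $0$.
Extend each coordinate $\psi_j$ to the plane by $\inf_{p\in\partial H_0}(\psi_j(p)+L|z-p|)$.
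Then $z\mapsto z+\psi(z)$ is a homeomorphism of the plane whose Euclidean bilipschitz constant tends to $1$, and it takes $H_0$ onto $H$.
It tends uniformly to the identity on the compact set $H_0$, so its hyperbolic bilipschitz constant there also tends to $1$.
Compose one such map with the inverse of another, and double across the seams.
\end{proof}

\medskip
\begin{center}\textsc{Part I: Length Estimates}\end{center}

We first prove the upper bound in \eqref{eq-affine} without the factor $\Delta(X,Y)$, and then improve it by convexity.

\section{Collapsing Collars}\label{s-collapse}

\subsection{Splitting Length}
Let $X=(a,t)$ have all $a_i<1$.
For a tangent vector $\xi$, put $\nu(\xi)=|\xi|-a_i|d\theta(\xi)|$ on $A_i$, and $\nu(\xi)=|\xi|$ on the shorts.
The formula for the metric shows that on a collar
\begin{equation}\label{eq-nu}
\nu(\xi)\geq(1-\sech x)\,|\xi|\geq0.
\end{equation}
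Realize $\gamma$ as a geodesic on $X$, and define
\begin{equation}\label{eq-split}
r_i=\int_{\gamma\cap A_i}|d\theta|,\qquad N=\int_\gamma\nu,\qquad\text{so that}\qquad\ell_X(\gamma)=\sum_ir_ia_i+N.
\end{equation}
These are the numbers in Thm.~\ref{thm-affine}.
They are always computed on $X$.

\subsection{The Upper Bound}

\begin{lemma}[Collapse]\label{lem-collapse}
For each $\mu>1$ there is $\varepsilon>0$ such that, if $X=(a,t)$ and $Y=(b,t)$ have all $a_i,b_i<\varepsilon$, then for every $\gamma$,
$$\ell_Y(\gamma)\leq\sum_ir_ib_i+\mu^2QN,\qquad\text{where }Q=\max\Big\{1,\ \max_i\frac{w(b_i)}{w(a_i)}\Big\}.$$
\end{lemma}

\begin{proof}
We build a map $f:X\to Y$.
On the shorts we use Lemma \ref{lem-shorts}.
On a collar, drop the index $i$, write $w=w(a)$ and $w'=w(b)$, and put $f(x,\theta)=(\varphi(x),\theta)$, where $\varphi$ is odd and
$$\varphi(x)=\max\{0,\ w'-\mu Q(w-x)\}\qquad(0\leq x\leq w).$$
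Here $\varphi(w)=w'$, and $\varphi$ vanishes exactly on $[-R,R]$, where $R=w-w'/(\mu Q)\geq(1-1/\mu)w$.
Because $X$ and $Y$ have the same twists, the pieces fit together into a map that respects the markings.
Take $\varepsilon$ small enough that $1-\sech R\geq1/\mu$.

We claim that on the collar
\begin{equation}\label{eq-pointwise}
|df(\xi)|\leq b\,|d\theta(\xi)|+\mu^2Q\,\nu(\xi).
\end{equation}
For $|x|<R$ this holds because $|df(\xi)|=b|d\theta(\xi)|$.
By symmetry it remains to treat $x>R$.
There $\varphi(x)-w'\leq x-w$, and so
$$b(\cosh\varphi(x)-1)=\frac{\cosh\varphi(x)-1}{\cosh w'}\leq e^{\varphi(x)-w'}\leq e^{x-w}\leq\frac{\cosh x}{\cosh w}=a\cosh x.$$
The orthogonal components of $df(\xi)$ thus have sizes $\mu Q|dx(\xi)|$ and at most $(a\cosh x+b)|d\theta(\xi)|$.
The triangle inequality gives $|df(\xi)|\leq b|d\theta(\xi)|+\mu Q|\xi|$, and $|\xi|\leq\mu\,\nu(\xi)$ by \eqref{eq-nu}.
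This proves \eqref{eq-pointwise}.

On the shorts, $f$ stretches lengths by at most $\mu\leq\mu^2Q$.
Integrating along $\gamma$ bounds the length of $f(\gamma)$, and hence $\ell_Y(\gamma)$, as required.
\end{proof}

\begin{corollary}[Coarse Upper Bound]\label{cor-upper}
For all $K,\eta>0$ there is $\varepsilon>0$ such that, if $X=(a,t)$ has all $a_i<\varepsilon$ and $Y=(b,s)$ has $\Delta(X,Y)\leq K$, then for every $\gamma$,
$$\ell_Y(\gamma)\leq\sum_ir_ib_i+(1+\eta)N.$$
\end{corollary}

\begin{proof}
We have $b_i<e^K\varepsilon$ and $|w(b_i)-w(a_i)|\leq K+\log2$, so $Q\to1$ uniformly as $\varepsilon\to0$.
For small $\varepsilon$, Lemma \ref{lem-collapse} therefore gives the bound for $Y'=(b,t)$, with $\eta/2$ in place of $\eta$.

The surface $Y$ is obtained from $Y'$ by cutting along each $\gamma_i$ and sliding a distance $b_i|s_i-t_i|\leq K$.
Reconnecting the geodesic of $Y'$ at each of its $i(\gamma,\mathscr P)$ crossings shows that $\ell_Y(\gamma)\leq\ell_{Y'}(\gamma)+K\,i(\gamma,\mathscr P)$.
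On $X$, each crossing lies on its own arc of $\gamma$ running from one end of a collar to the other.
By \eqref{eq-nu}, that arc contributes to $N$ at least
$$\int_{-w(\varepsilon)}^{w(\varepsilon)}(1-\sech x)\,dx\geq2w(\varepsilon)-\pi.$$
So $K\,i(\gamma,\mathscr P)\leq\eta N/2$ once $\varepsilon$ is small.
\end{proof}

\section{Convexity}\label{s-convex}

In this section we use the twists $\tau_i=a_it_i$, and write $\ell_\gamma(a,\tau)$ for the length of $\gamma$.
The two propositions below hold on all of $\Teich$.

\subsection{Shear Coordinates}

\begin{proposition}[{\cite[Thm.~1.1]{BBFS}}]\label{prop-shear}
There is a function $\beta:(0,\infty)^m\to\bbR^m$ such that the length of every closed curve is convex in the coordinates $(a,\sigma)$, where $\sigma=\tau+\beta(a)$.
\end{proposition}

\begin{proof}
By an \textit{exponential sum} we mean a convergent sum of exponentials of linear functions, possibly empty or infinite.
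Exponential sums are closed under addition and multiplication.
The logarithm of a nonzero one is convex, by H\"older's inequality.

Cut each pair of pants into two ideal triangles along three geodesics, one spiraling onto each pair of boundary components.
Together with $\mathscr P$, these are the leaves of a lamination, which we lift to $\bbH^2$.
The inscribed circle of an ideal triangle marks a \textit{midpoint} on each side, and any two of these are joined by a horocyclic arc of length $1$.
The \textit{shear} of a spiraling leaf is the signed distance between its two midpoints.
The two shears at a boundary component of a pair of pants add up to its length, up to a fixed sign.
Hence each shear is linear in $a$.

On either side of a lift $\widetilde\gamma_i$ of $\gamma_i$ there is a fan of triangles that share an ideal vertex with $\widetilde\gamma_i$ and accumulate on it.
In each of the two fans, choose one of the unit horocyclic arcs about that vertex and prolong it until it reaches $\widetilde\gamma_i$.
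Call the result a \textit{connector}.
The leaves of the fan cut a connector into pieces.
The first has length $1$, and successive lengths have ratio $e^{\pm\mathrm{shear}}$, so the length of the connector is an exponential sum in $a$.
Let $\sigma_i$ be the signed distance between the endpoints of the two connectors on $\widetilde\gamma_i$.
The position of each endpoint relative to the seams on its side depends only on $a$.
So $\sigma_i=\tau_i+\beta_i(a)$ for some function $\beta_i$.

We may assume that $\gamma$ is not a power of a pants curve.
The pattern in which its axis crosses the leaves is determined on the circle at infinity, so it is the same for all hyperbolic structures.
Follow this pattern for one period, from a midpoint to its translate by $\gamma$.
Cross each triangle along a unit horocyclic arc, and slide along each spiraling leaf from one midpoint to the other.
A period meets finitely many lifts of pants curves.
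At each of them, cross the infinite tails of the two fans by translates of the connectors.
These are joined by a slide of signed length $\pm\sigma_i+ja_i$, where the integer $j$ depends only on the chosen translates.
The resulting path has finitely many steps.

Carry along this path the unit normal to the leaves that points in the direction of crossing.
In $T^1\bbH^2=\mathrm{PSL}_2(\bbR)$, a slide by $y$ and a forward horocyclic step of length $W$ are right multiplications by
$$\begin{pmatrix}e^{y/2}&0\\0&e^{-y/2}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&W\\0&1\end{pmatrix}\ \text{or}\ \begin{pmatrix}1&0\\W&1\end{pmatrix},$$
according as the horocycle is centered to the left or to the right.
So the holonomy of $\gamma$ is conjugate to a matrix $M$ whose entries are exponential sums in $(a,\sigma)$.
Since $\operatorname{tr}M^p=2\cosh(p\ell_\gamma/2)$, the function $\ell_\gamma=\lim_{p\to\infty}\frac2p\log\operatorname{tr}M^p$ is a limit of convex functions.
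\end{proof}

\subsection{Reflection}
We can remove $\beta$ without computing it.

\begin{proposition}[Convexity]\label{prop-convex}
The length of every closed curve is convex in $(a,\tau)$.
\end{proposition}

\begin{proof}
Let $(a,\tau)=p(a',\tau')+(1-p)(a'',\tau'')$ with $0\leq p\leq1$, and put
$$B=p\,\ell_\gamma(a',\tau')+(1-p)\ell_\gamma(a'',\tau''),\qquad\zeta=p\beta(a')+(1-p)\beta(a'')-\beta(a).$$
Prop.~\ref{prop-shear} says that $\ell_\gamma(a,\tau+\zeta)\leq B$.
Apply it also to $\bar\gamma$ and the points $(a',-\tau')$ and $(a'',-\tau'')$.
This leaves $\zeta$ unchanged, and by \eqref{eq-mirror} it gives
$$\ell_\gamma(a,\tau-\zeta)=\ell_{\bar\gamma}(a,-\tau+\zeta)\leq B.$$
For fixed $a$ the coordinates $\sigma$ and $\tau$ differ by a translation, so $\ell_\gamma(a,\cdot)$ is convex.
Averaging the two bounds gives $\ell_\gamma(a,\tau)\leq B$.
\end{proof}

\subsection{Assembly}

\begin{proof}[Proof of Thm.~\ref{thm-affine}]
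We may assume $K\geq1$.
Take $\varepsilon<1$ from Cor.~\ref{cor-upper} with $\eta=\delta e^{-K}/2$, and take $r_i$ and $N$ from \eqref{eq-split}.
Give $Y=(b,s)$ the coordinates
$$z=\big(b_i/a_i-1,\ b_is_i-b_it_i\big)_{i=1,\dots,m}\in(-1,\infty)^m\times\bbR^m.$$
These are affine in the lengths $b_i$ and the twists $b_is_i$ of $Y$, and they vanish at $X$.
By Prop.~\ref{prop-convex}, the error
$$E(z)=\ell_Y(\gamma)-\sum_ir_ib_i-N$$
is convex, and $E(0)=0$.
By Cor.~\ref{cor-upper}, $E\leq\eta N$ wherever $\Delta(X,Y)\leq K$.
This region contains the cube $\|z\|_\infty\leq\frac12$.

Now let $0<\Delta(X,Y)\leq K$.
Write $z=pz_*$ with $\|z_*\|_\infty=\frac12$ and $p=2\|z\|_\infty\leq2e^K\Delta(X,Y)$.
Convexity along the line through $\pm z_*$ gives
$$E(z)\geq-pE(-z_*)\geq-p\eta N.$$
If $p\leq1$, it also gives $E(z)\leq pE(z_*)\leq p\eta N$.
If $p\geq1$, then $E(z)\leq\eta N\leq p\eta N$.
So $|E(z)|\leq p\eta N\leq\delta\,\Delta(X,Y)N$.
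\end{proof}

\medskip
\begin{center}\textsc{Part II: Applications}\end{center}

For geodesics we apply Thm.~\ref{thm-affine} to two points of the path.
For limit cones we apply it to the entries of $\rho$.

\section{Thurston Geodesics}\label{s-geos}

\begin{proof}[Proof of Thm.~\ref{thm-geos}]
Take $\varepsilon$ from Thm.~\ref{thm-affine} with $K=DT$ and $\delta=1/D$, and put $c=\log\varepsilon-T$.
All pants curves are then shorter than $\varepsilon<1$ along the whole path.
Let $h=u'-u\geq0$, and write $X_u=(a,t)$ and $X_{u'}=(b,s)$.
The hypotheses give $b_i\leq e^ha_i$ and $\Delta(X_u,X_{u'})\leq Dh$.
So for every $\gamma$,
$$\ell_{X_{u'}}(\gamma)\leq\sum_ir_ib_i+(1+h)N\leq e^h\Big(\sum_ir_ia_i+N\Big)=e^h\,\ell_{X_u}(\gamma).$$
The curve $\gamma_1$ attains the ratio $e^h$, so $\dTh(X_u,X_{u'})=h$.
\end{proof}

\section{Limit Cones}\label{s-cones}

\begin{theorem}[Explicit Open Sets]\label{thm-explicit}
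For all $K,\kappa>0$ there is $\varepsilon>0$ such that $\mathcal L_\rho=\mathcal C_\rho$ for every $\rho=(X_1,\dots,X_n)$ that satisfies the following open conditions:
\begin{enumerate}
\item $\ell_{X_1}(\gamma_i)<\varepsilon$ for all $i$,
\item $\Delta(X_1,X_j)<K$ for all $j$,
\item the cube $[1-\kappa,1+\kappa]^n$ lies in the interior of $\mathcal C_\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Thm.~\ref{thm-affine} with $\delta=\kappa/K$, $X=X_1$, and $Y=X_1,\dots,X_n$.
For every $\gamma$ it gives
$$\lambda(\gamma)\in\sum_ir_i\lambda(\gamma_i)+N\cdot[1-\kappa,1+\kappa]^n\subset\mathcal C_\rho.$$
As $\mathcal C_\rho$ is closed, $\mathcal L_\rho\subset\mathcal C_\rho$.

The other inclusion is an instance of Benoist's convexity of limit cones \cite{Benoist}, and can be checked directly.
Choose $g_i\in\pi_1S$ representing $\gamma_i$, and positive integers $p_i$.
Fix $j$, and lift the holonomy of each $g_i$ on $X_j$ to a matrix in $\mathrm{SL}_2(\bbR)$ of positive trace.
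As $l\to\infty$, the matrix $e^{-lp_i\ell_{X_j}(\gamma_i)/2}g_i^{lp_i}$ tends to the projection onto the attracting eigenline of $g_i$ along the repelling one.
The axes of the $g_i$ have no common endpoints, so the product of these projections has nonzero trace.
Hence
$$\lambda\big(g_1^{lp_1}\cdots g_m^{lp_m}\big)=l\sum_ip_i\lambda(\gamma_i)+O(1).$$
So $\mathcal L_\rho$ contains the ray through $\sum_ip_i\lambda(\gamma_i)$, and these rays are dense in $\mathcal C_\rho$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-cones}]
For $\rho_q$, neither $\Delta(X_1,X_j)$ nor $\mathcal C_{\rho_q}$ depends on $q$.
So we can choose $K$ and $\kappa$ such that (2) and (3) hold for all $q$, and then (1) holds for small $q$.
This proves the first claim.

For the second, take a small round sphere centered at $\mathbf 1$ in the hyperplane $\sum_jy_j=n$.
Since $3\leq n\leq k$, we may choose distinct points $v_1,\dots,v_k$ on it that include the $n$ vertices of a regular simplex.
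Put $v_i=\mathbf 1$ for $i>k$.
None of $v_1,\dots,v_k$ lies in the cone spanned by the other $k-1$, and the remaining $v_i$ are interior to the cone spanned by all $k$.
Both properties survive small perturbations.
So $\mathcal C_\rho$ has exactly $k$ extreme rays for all $\rho$ near $\rho_q$.
\end{proof}

\section{Non-rotating Length}\label{s-nonrot}

We end by showing that Lemma \ref{lem-collapse} also gives the estimate from which Thm.~\ref{thm-cones} was first deduced.
Let $X=(a,0)$, so that the seams form the geodesic multicurve $\mathscr H$.
Two consecutive crossings of $\gamma$ with $\mathscr H$ determine two lifts of curves of $\mathscr H$ that cross the axis of $\gamma$.
The pair \textit{counts for} $\gamma_i$ if some lift of $\gamma_i$ meets both.
Nolte's combinatorial rotation $r(\gamma,\gamma_i)$ is half the number of such pairs.
It is determined on the circle at infinity, so it does not depend on $X$.
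His non-rotating length is $\mathscr L(\gamma,X)=\ell_X(\gamma)-\sum_ir(\gamma,\gamma_i)a_i$.

\begin{theorem}[Nolte]
For each $C>1$ there is $\varepsilon>0$ such that, if $X=(a,0)$ and $Y=(b,0)$ have all $a_i,b_i<\varepsilon$ and $\gamma$ is not a power of a pants curve, then
$$\frac1{CJ}\leq\frac{\mathscr L(\gamma,Y)}{\mathscr L(\gamma,X)}\leq CJ,\qquad\text{where }J=\max_{i,\pm}\Big(\frac{\log b_i}{\log a_i}\Big)^{\pm1}.$$
\end{theorem}

\begin{proof}
We first show that $r(\gamma,\gamma_i)=r_i+O(N)$, with a universal constant.
The length of $\gamma$ in the shorts of $X$ is positive and at most $N$.
After leaving a collar, $\gamma$ keeps moving away from the core until it leaves the widened collar, which takes length at least $\log2$.
So $\gamma$ has $O(N)$ arcs in the collars.
By the proof of Lemma \ref{lem-shorts}, the seams are a definite distance apart within the shorts, so $\gamma$ crosses them there $O(N)$ times.
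Thus all but $O(N)$ consecutive pairs of crossings lie on a single collar arc.

A pair on an arc in $A_i$ counts for $\gamma_i$.
It counts for no other pants curve, since $\mathscr H$ is orthogonal to $\mathscr P$ and two lines in $\bbH^2$ have at most one common perpendicular.
As $\theta$ is monotone along the arc, the arc carries $2\int|d\theta|+O(1)$ pairs.
This proves that $r(\gamma,\gamma_i)=r_i+O(N)$.

Now \eqref{eq-split} gives $\mathscr L(\gamma,X)=(1+O(\varepsilon))N$, and Lemma \ref{lem-collapse} gives $\mathscr L(\gamma,Y)\leq(\mu^2Q+O(\varepsilon))N$.
For small $\varepsilon$ we have $Q\leq\mu J$.
Choosing $\mu^3<C$ proves the upper bound, and exchanging $X$ and $Y$ proves the lower bound.
\end{proof}

\end{document}
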